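\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}
\title{Few sums and many products for discretised sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{05B99, 28A78, 28A80}
\keywords{Discretised sum-product, multiplicative energy, Hausdorff dimension, incidences of tubes}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ubox}{\overline\dim_{\mathrm{B}}}
\newcommand{\dimh}{\dim_{\mathrm{H}}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
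\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\begin{abstract}
Let $A\subset[1,2]$ be a $(\delta,\sigma)$-set whose sumset has $\delta$-covering number $K|A|$. We show that $AA$ has $\delta$-covering number at least $K^{-p}\delta^{-\min\{2\sigma,1\}+o(1)}$, with an explicit $p=p(\sigma)\le4$. The power of $\delta$ is optimal for every $0<\sigma<1$. We also improve the Ren--Wang exponent in the discretised ring theorem for $4/7<\sigma<2/3$. For a bounded Borel set of Hausdorff dimension $s\ge7/11$ we prove the optimal bound $\max\{\ubox(A+A),\dimh(AA)\}\ge(1+s)/2$.
\end{abstract}
\maketitle

\section{Introduction}
A proper Borel subring of $\R$ has Hausdorff dimension zero. This answer to a question of Erd\H{o}s and Volkmann \cite{EV} is due to Edgar and Miller \cite{EM}. Bourgain \cite{Bou} independently excluded the intermediate dimensions by proving a quantitative conjecture of Katz and Tao \cite{KT}: if $A$ is $\sigma$-dimensional down to scale $\delta$, then one of $A+A$ and $AA$ needs at least $\delta^{-\sigma-c}$ intervals of length $\delta$ to be covered, where $c=c(\sigma)>0$.

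The best value of $c$ is not known in general. After an explicit bound of Guth, Katz and Zahl \cite{GKZ}, M\'ath\'e and O'Regan \cite{MO} obtained $c=\min\{\sigma,1-\sigma\}/6$. They deduced it from lower bounds for weighted products of the two covering numbers, and they showed that $c\le(1-\sigma)/2$. This upper bound is attained for $\sigma\ge2/3$, by Fu and Ren \cite{FR}. For $\sigma\le2/3$, the Furstenberg set theorem of Ren and Wang \cite{RW} and the argument of Elekes \cite{Ele} give $c=\sigma/4$; see also \cite{OS}.

Later work concerns smaller dimensions or more regular sets. Demeter and O'Regan \cite{DO} and Cushman and O'Regan \cite{CO} improved on $\sigma/4$ for $\sigma\le136/265$ and $\sigma\le1/2$ respectively, in statements where one of the two sets is measured at all scales. Orponen and Shmerkin \cite{OS2} reached $c=\sigma/2$ for Ahlfors regular sets with $\sigma\le1/2$.

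The result closest to our first theorem is the ``few sums, many products'' estimate of \cite[\S1.4]{DO}, modelled on Elekes and Ruzsa \cite{ER}. For $\sigma\le2/3$, a set of size about $\delta^{-\sigma}$ with additive doubling $K$ has a ratio set of covering number at least $K^{-6}\delta^{-\min\{2\sigma,2-2\sigma\}+o(1)}$. As noted there, the method does not treat $AA$, and the bound deteriorates as $\sigma$ increases from $1/2$ to $2/3$.

We prove an estimate of this kind for both $AA$ and $A/A$, with the optimal power of $\delta$ in every dimension. The dependence on $K$ is good enough to improve the ring theorem itself. In the formulation by dimensions it settles the problem in the range $s\ge7/11$.

\subsection{Definitions and notation}
We write $N_\delta(A)$ for the $\delta$-covering number, $|A|$ for cardinality, and $\dimh$, $\ubox$ for Hausdorff and upper box dimension. The uniform probability measure on a finite set $B$ is $\mu_B$. The symbols $\lesssim$ and $\sim$ hide constants independent of $\delta$. We write $f\lessapprox g$ if $f\lesssim_\epsilon\delta^{-\epsilon}g$ for every $\epsilon>0$.

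\begin{definition}
A finite non-empty $\delta$-separated set $A\subset\R$ is a \emph{$(\delta,\sigma,C)$-set} if $|A\cap B(x,r)|\le Cr^\sigma|A|$ for all $x\in\R$ and $r\ge\delta$.
\end{definition}

\subsection{Main results}
Each statement holds for either fixed choice of the sign $\pm$. Each also holds with $A/A$ in place of $AA$.

\begin{thm}\label{thm.main}
Let $0<\sigma<1$, let $A\subset[1,2]$ be a $(\delta,\sigma,C)$-set, and put $K=N_\delta(A\pm A)/|A|$. Then
\[
N_\delta(AA)\gtrapprox K^{-p}\delta^{-\min\{2\sigma,1\}},\qquad
p=\begin{cases}
4,&\sigma\le1/2,\\
(9-14\sigma)/(1-\sigma),&1/2\le\sigma\le3/5,\\
\sigma/(4\sigma-2),&3/5\le\sigma\le2/3,\\
1,&\sigma\ge2/3.
\end{cases}
\]
In particular $N_\delta(A\pm A)^pN_\delta(AA)\gtrapprox\delta^{-p\sigma-\min\{2\sigma,1\}}$. The implicit constants depend on $C$ and $\sigma$.
\end{thm}

Arithmetic progressions attain this bound for every $\sigma$. The case $\sigma\ge2/3$ is essentially that of \cite{FR}, and is included because it comes at no cost. For the ring theorem we obtain the following.

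\begin{thm}\label{thm.ring}
Let $4/7<\sigma<2/3$ and let $A\subset[1,2]$ be a $(\delta,\sigma,C)$-set. Then
\[
N_\delta(A\pm A)+N_\delta(AA)\gtrapprox\delta^{-\sigma-c},\qquad
c=\begin{cases}
(3\sigma-1)/5,&\sigma\le3/5,\\
(1-\sigma)(4\sigma-2)/(5\sigma-2),&\sigma\ge3/5.
\end{cases}
\]
\end{thm}

Here $c>\sigma/4$ throughout, and $c>1/6$ for $5/8<\sigma<2/3$. We get more when the sumset is controlled at every scale.

\begin{thm}\label{thm.dim}
Let $A\subset\R$ be a bounded Borel set with $s=\dimh A>1/2$, and put $\alpha=\ubox(A\pm A)$. Then
\[
\dimh(AA)\ge\min\Big\{1+s-\alpha,\ \max\Big\{\frac{8s-1-3\alpha}{2},\,6s-4\alpha\Big\}\Big\}.
\]
In particular $\dimh(AA)\ge1+s-\alpha$ whenever $\alpha\le\max\{6s-3,(5s-1)/3\}$.
\end{thm}

The bound $1+s-\alpha$ cannot be improved (Proposition \ref{prop.example}). So for each $1/2<s<1$ the trade-off between sums and products is determined on a non-trivial interval of values of $\alpha$. Balancing the two sets gives our last result.

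\begin{thm}\label{thm.opt}
If $A\subset\R$ is a bounded Borel set with $s=\dimh A>1/2$, then
\[
\max\{\ubox(A\pm A),\dimh(AA)\}\ge s+\min\Big\{\frac{1-s}{2},\frac{3s-1}{5}\Big\}.
\]
For $7/11\le s<1$ the right-hand side is $(1+s)/2$, and this is best possible.
\end{thm}

\subsection{Proof sketch}
We bound the multiplicative energy of a uniform measure $\mu$ on a large subset of $A$. Since $A\subset(A+A)-b$ for each $b\in A$, averaging over $b$ gives a function $F$ of mass $K$ which dominates $\mu$. We substitute $F$ for only one of the four copies of $\mu$ in the energy. The mean of $F$ then contributes $K$, which is the size predicted by Garaev's theorem in prime fields \cite{Gar}.

The oscillating part of $F$ contributes a variance. This is a sum over ratios $\ell$ of the popularity of $\ell$, multiplied by the overlap of the spectrum of $F$ with its dilate by $\ell$. A third moment bound limits the number of popular ratios (Lemma \ref{lem.regular}). A high-frequency projection estimate limits the number of large overlaps (Lemma \ref{lem.overlap}). If $A$ has large additive energy then the first bound is strong, and otherwise the overlaps are uniformly small. This competition produces the threshold $7/11$.

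Our only deep input is an incidence theorem of Demeter and O'Regan \cite{DO}, which builds on \cite{DW,WW}. Its use for third moments follows \cite{Ele,DO,CO}. Lemma \ref{lem.heavy} uses the high-low method of Guth, Solomon and Wang \cite{GSW}. Related $L^2$ estimates for product measures are studied in \cite{LPS}.

\begin{remark}
Two natural statements are not proved here. One is the analogue of Solymosi's inequality \cite{Sol}, namely $p=2$ for $\sigma\le1/2$. The other is the value $c=(1-\sigma)/2$ for all $\sigma\ge1/2$ at a single scale. Below $2/3$ we reach this value only in the form of Theorem \ref{thm.opt}. For $\sigma\le4/7$ we do not improve the known values of $c$.
\end{remark}

\section{Preliminaries}
Fix $0<\sigma<1$ and put $\kappa=\min\{2\sigma,2-2\sigma\}$. Fix a large integer $J$, put $\epsilon=1/J$, and let $\delta=2^{-n}$ be small in terms of $J$. From now on
\[
f\preceq g\quad\text{means}\quad f\le C_\epsilon\delta^{-C\epsilon}g,
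\]
where $C$ does not depend on $\epsilon$. We use the scales $\cS=\{2^{-\lfloor jn/J\rfloor}:0\le j\le J\}$. For $u\in\cS\setminus\{1\}$ the next larger scale is $u^+$, so that $u^+\preceq u$. A \emph{$u$-cell} is a dyadic interval of length $u$. When we pigeonhole over dyadic values of a quantity, values below $\delta^{100}$ are negligible and are discarded.

For a measure $\mu$ define the additive and multiplicative energies
\[
E_u(\mu)=\mu^4\{|a+b-c-d|\le u\},\qquad \cE_u(\mu)=u^{-1}\mu^4\{|ab-cd|\le u\}.
\]
We use freely the standard fact that, for a finite measure $\omega$ and a constant $C_0\ge1$,
\begin{equation}\label{eq.standard}
\omega^2\{|x-y|\le C_0u\}\sim\sum_{I\ u\text{-cell}}\omega(I)^2\sim u\int_{|\xi|\le C_0/u}|\widehat\omega(\xi)|^2\,d\xi .
\end{equation}
Fix a smooth probability density $\eta$ supported in $[-1,1]$. Fix also a function $\phi(x)\sim(1+x^2)^{-1}$ with $\widehat\phi$ supported in $[-1,1]$, such as the convolution of the Fej\'er and Poisson kernels. Write $\eta_r(x)=r^{-1}\eta(x/r)$, and define $\phi_r$ likewise.

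\subsection{Geometric measure theory}
The following is \cite[Theorem 1.3]{DO} with $s=d=\sigma$, after point-line duality.

\begin{thm}[Demeter--O'Regan]\label{thm.DO}
Let $U,V\subset[0,1]$ be $\rho$-separated, and let $\cL$ be a $\rho$-separated subset of a fixed bounded region of $\R^2$. For $(x,y)\in U\times V$ let $\cL(x,y)\subset\cL$ consist of pairs $(\ell,z)$ with $|\ell x+y-z|\lesssim\rho$. Let $M\ge1$. Suppose that every interval of length $v\ge\rho$ contains at most $M(v/\rho)^\sigma$ points of $U$ and of $V$, and contains the coordinate $\ell$ of at most $M(v/\rho)^\kappa$ members of each $\cL(x,y)$. Then
\[
\sum_{(x,y)\in U\times V}|\cL(x,y)|\lesssim_\epsilon\rho^{-\epsilon}M^{5/3}(\rho^{-2\sigma}|U||V|)^{1/3}|\cL|^{2/3}.
\]
\end{thm}

We need a version for measures and short tubes. Let $\delta\le u\le\rho\le1$ be dyadic. A probability measure on $[-10,10]$ is \emph{Frostman down to $u$} if intervals of length $v\ge u$ have mass $\preceq v^\sigma$. A subset of $\rho\Z$ is \emph{thin at scale $\rho$} if intervals of length $v\ge\rho$ contain $\preceq(v/\rho)^\kappa$ of its points. Divide $[-10,10]$ into $\rho/u$ equal intervals. A \emph{$(u,\rho)$-tube of slope $\ell$} is a set
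\[
\{(x,y):x\in I,\ |\ell x+y-z|\le20u\},
\]
where $I$ is one of these intervals, $\ell\in\rho\Z\cap[0,3)$ and $z\in u\Z$. Tubes of one slope cover $[-10,10]^2$ with bounded overlap.

\begin{lemma}\label{lem.inc}
Let $m=\mu_1\times\mu_2$, with both factors Frostman down to $u$. Let $\T$ be a finite set of $(u,\rho)$-tubes. For each point $\mathbf x$ let $\T(\mathbf x)\subset\T$ consist of tubes containing $\mathbf x$, with slopes thin at scale $\rho$. Then
\begin{equation}\label{eq.inc}
\int|\T(\mathbf x)|\,dm(\mathbf x)\preceq(u^2/\rho)^{2\sigma/3}|\T|^{2/3}.
\end{equation}
If $\Theta$ is thin at scale $\rho$, then the $(u,\rho)$-tubes with slope in $\Theta$ satisfy
\begin{equation}\label{eq.moments}
\sum_Tm(T)^3\preceq(u^2/\rho)^{2\sigma},\qquad\sum_Tm(T)^2\preceq(u^2/\rho)^\sigma|\Theta|^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $1\le M\preceq1$ be a Frostman constant. Form a \emph{sample} of $\mu_i$ by keeping each $u$-cell $I$ independently with probability $\mu_i(I)/(Mu^\sigma)$. By Chernoff's inequality, outside an event of probability $\delta^{100}$, every interval of length $v\ge u$ meets $\lesssim\log(1/\delta)(v/u)^\sigma$ of the kept cells.

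Divide $[-10,10]^2$ into squares $Q$ of side $20u/\rho$, and let $\T_Q$ be the tubes of $\T$ meeting $Q$. Take independent samples of $\mu_1$ and $\mu_2$. In each product of kept cells choose a point maximising $|\T(\mathbf x)|$. After rescaling $Q$ to the unit square, Theorem \ref{thm.DO} applies at a scale comparable to $\rho$. Taking expectations and using Jensen's inequality, we get
\[
u^{-2\sigma}\int_Q|\T(\mathbf x)|\,dm\preceq\big(\rho^{-2\sigma}u^{-2\sigma}m(Q)\big)^{1/3}|\T_Q|^{2/3},
\]
up to a negligible error. Each tube meets $O(1)$ squares, so H\"older's inequality gives \eqref{eq.inc}.

Applying \eqref{eq.inc} to each dyadic level set of $m(T)$ gives the first bound in \eqref{eq.moments}. The second follows by Cauchy--Schwarz, since $\sum_Tm(T)\lesssim|\Theta|$.
\end{proof}

Thin sets of slopes will come from a stopping time. Given a finite multiset $D\subset u\Z$, call a $\rho$-cell with $u\le\rho\le1$ \emph{full} if it contains at least $(\rho/u)^\kappa$ points of $D$.

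\begin{lemma}\label{lem.stop}
The maximal full cells partition $D$. For each $\rho$, the left endpoints of the maximal full $\rho$-cells are thin at scale $\rho$.
\end{lemma}
\begin{proof}
Every occupied $u$-cell is full. A $v$-cell with $\rho<v\le1$ that contains a maximal full $\rho$-cell is not full. It therefore contains fewer than $(v/\rho)^\kappa$ full $\rho$-cells.
\end{proof}

Whenever cells are used as slopes, we identify them with their left endpoints.

\subsection{Projections of product measures}
In this subsection $\sigma\ge1/2$, so $\kappa=2-2\sigma$. For $u\in\cS\setminus\{1\}$ let $\Omega_u=\{2/u^+<|\xi|\le2/u\}$. For a probability measure $\omega$ on $[-10,10]$ and a $u$-cell $\tau\subset[1/2,3)$, put
\[
w_\omega(\tau)=\sup_{\ell\in\tau}\int_{\Omega_u}|\widehat\omega(\xi)\widehat\omega(\ell\xi)|^2\,d\xi .
\]

\begin{lemma}[Overlaps]\label{lem.overlap}
We have
\[
w_\omega(\tau)\lesssim u^{-1}E_u(\omega),\qquad
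\sum_\tau w_\omega(\tau)\preceq\Big(u^{-1}\sum_{I\ u\text{-cell}}\omega(I)^2\Big)^2 .
\]
If $\omega$ is Frostman down to $u$, then also $\sum_\tau w_\omega(\tau)^2\preceq u^{2\sigma-2}$.
\end{lemma}
\begin{proof}
The first bound follows from Cauchy--Schwarz and \eqref{eq.standard}. Put $m=\omega\times\omega$, and let $\theta$ be a $\rho$-cell with $u\le\rho\le1$ and left endpoint $\ell$. We claim that
\begin{equation}\label{eq.sector}
\sum_{\tau\subset\theta}w_\omega(\tau)\preceq\rho u^{-2}\sum_Tm(T)^2,
\end{equation}
where $T$ runs over the $(u,\rho)$-tubes of slope $\ell$.

Choose any points $\ell_\tau\in\tau$. Let $\varsigma$ be the sum over $\tau\subset\theta$ of the images of Lebesgue measure on $\Omega_u$ under $\xi\mapsto(\ell_\tau\xi,\xi)$. Since $|\xi|\succeq1/u$ on $\Omega_u$, unit balls have $\varsigma$-measure $\preceq1$. The support of $\varsigma$ lies in $\{(\zeta,\xi):|\xi|\le2/u,\ |\zeta-\ell\xi|\le2\rho/u\}$. If $\chi$ is a smooth cutoff equal to $1$ on $[-10,10]^2$, then $|\widehat m|^2\lesssim|\widehat m|^2*|\widehat\chi|$. Hence
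\[
\int|\widehat m|^2\,d\varsigma\preceq\iint|\widehat m(\zeta,\xi)|^2\,\phi(u\xi)\,\phi\big(u(\zeta-\ell\xi)/\rho\big)\,d\zeta\,d\xi .
\]
The Fourier transform of this weight is $O(\rho u^{-2})$, and is supported where $|x|\le u/\rho$ and $|\ell x+y|\le u$. This proves \eqref{eq.sector}. Taking $\rho=1$ gives the second bound of the lemma.

For the third, let $\Lambda$ be the set of $\tau$ with $w\le w_\omega(\tau)<2w$. Apply Lemma \ref{lem.stop} to $\Lambda$ and pigeonhole. We obtain a thin family $\Theta$ of $\rho$-cells, each containing about $a\gtrsim(\rho/u)^\kappa$ members of $\Lambda$, with $a|\Theta|\succeq|\Lambda|$. By \eqref{eq.sector} and \eqref{eq.moments},
\[
wa|\Theta|\preceq\rho u^{-2}(u^2/\rho)^\sigma|\Theta|^{1/2}.
\]
Squaring gives $w^2a^2|\Theta|\preceq(\rho/u)^\kappa u^{-\kappa}$. Thus $w^2|\Lambda|\preceq u^{-\kappa}$, and we sum over dyadic $w$.
\end{proof}

Now let $m$ be a product of two measures that are Frostman down to $\delta$. Let $q\subset[0,3)\times\R$ be a dyadic square of side $u\in\cS$, with lower left corner $(\ell_q,z_q)$. Write $T_q$ for the $(u,u)$-tube with these parameters, and put $D(q)=m(T_q)/u$. If $u<1$, let $q^+$ be the dyadic square of side $u^+$ containing $q$. Call $q$ \emph{heavy} if $u=1$ or $D(q)\ge LD(q^+)$, where $L$ is a large absolute constant.

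\begin{lemma}[Heavy tubes]\label{lem.heavy}
The heavy squares of side $u$ satisfy $\sum_qD(q)^3\preceq u^{2\sigma-3}$.
\end{lemma}
\begin{proof}
We may assume that $u<1$. By pigeonholing, it suffices to show that every finite family $\cQ$ of heavy squares of side $u$ satisfies
\begin{equation}\label{eq.heavy}
\mathcal I:=\sum_{q\in\cQ}m(T_q)\preceq u^{2\sigma/3}|\cQ|^{2/3}.
\end{equation}
Let $k_q$ be the indicator function of $[z_q-100u,z_q+100u]$. For a cell $\theta$ let $\cQ_\theta=\{q\in\cQ:\ell_q\in\theta\}$, and define
\begin{gather*}
\Phi_\theta=\sum_{q\in\cQ_\theta}1_{T_q},\qquad
\Psi_\theta=\frac{u}{u^+}\sum_{q\in\cQ_\theta}1_{T_{q^+}},\\
H_\theta(x,y)=\sum_{q\in\cQ_\theta}(k_q-k_q*\eta_{u^+})(\ell_qx+y).
\end{gather*}
Suppose that $\theta$ has length $\rho$, and that $R\ni\mathbf x$ is a $(u,\rho)$-tube of slope $\theta$. For $q\in\cQ_\theta$ the function $\ell_qx+y$ varies by at most $60u$ on $R$. Also $k_q*\eta_{u^+}$ is $O(u/u^+)$ and is supported within $u^++100u$ of $z_q$. Therefore, for an absolute constant $C_1$,
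\begin{equation}\label{eq.high}
H_\theta\ge\Phi_\theta(\mathbf x)-C_1\Psi_\theta(\mathbf x)\quad\text{on }R.
\end{equation}

Next we show that
\begin{equation}\label{eq.sieve}
\|H_\theta\|^2_{L^2([-10,10]\times\R)}\preceq u|\cQ_\theta|.
\end{equation}
For $\ell\in\theta\cap u\Z$ let $g_\ell$ be the sum of the $k_q$ with $\ell_q=\ell$. Apply Plancherel's theorem in $y$. Then apply in $x$ the mean value theorem for exponential sums \cite{MV}, with the $u|\xi|$-separated frequencies $\ell\xi$. The left side of \eqref{eq.sieve} is at most a constant times
\[
\int\Big(1+\frac1{u|\xi|}\Big)\min\{1,u^+|\xi|\}^2\sum_\ell|\widehat g_\ell(\xi)|^2\,d\xi\lesssim\frac{u^+}{u}\sum_\ell\|g_\ell\|_2^2\preceq u|\cQ_\theta|.
\]

For each $\mathbf x$, apply Lemma \ref{lem.stop} to the slopes of the tubes $T_q\ni\mathbf x$ with $q\in\cQ$. Then $\mathcal I=\int\sum_\theta\Phi_\theta(\mathbf x)\,dm(\mathbf x)$, where $\theta$ runs over the maximal full cells for $\mathbf x$. The pairs $(\mathbf x,\theta)$ with $\Phi_\theta(\mathbf x)\le2C_1\Psi_\theta(\mathbf x)$ contribute at most
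\[
2C_1u\sum_{q\in\cQ}D(q^+)\le2C_1\mathcal I/L .
\]
Taking $L=4C_1$, we may discard them. After pigeonholing, and losing a factor $\preceq1$, the remaining pairs have $|\theta|=\rho$ and $\Phi_\theta(\mathbf x)\sim a\gtrsim(\rho/u)^\kappa$.

For each remaining pair choose a $(u,\rho)$-tube of slope $\theta$ through $\mathbf x$, and let $\T$ be the set of chosen tubes. By \eqref{eq.high} we have $H_\theta\gtrsim a$ on each of them. So \eqref{eq.sieve} gives $a^2(u^2/\rho)|\T|\preceq u|\cQ|$. The slopes chosen at each point are thin, and \eqref{eq.inc} yields
\[
\mathcal I^3\preceq a^3\Big(\frac{u^2}{\rho}\Big)^{2\sigma}\Big(\frac{\rho|\cQ|}{ua^2}\Big)^2=\frac{(\rho/u)^\kappa}{a}\,u^{2\sigma}|\cQ|^2 .
\]
This proves \eqref{eq.heavy}.
\end{proof}

\subsection{Regular subsets}
We return to general $0<\sigma<1$. A set of $\delta$-cells is \emph{uniform} if, for each $u\in\cS$, the occupied $u$-cells contain the same number of its members up to a factor $2^J$. Every bounded set of $\delta$-cells is a union of $\preceq1$ uniform sets. To see this, classify cells by their number of children, working from the finest scale upwards. We identify a $\delta$-separated set with the $\delta$-cells that it meets.

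\begin{lemma}\label{lem.regular}
Let $A\subset[1,2]$ be a $(\delta,\sigma,\delta^{-\epsilon})$-set. There are sets $B\subset A'\subset A$ with $|B|\succeq|A|$, a union $S$ of $\delta$-cells each of which meets $A\pm A$, and numbers $e_u$ for $u\in\cS$, with the following properties.
\begin{enumerate}
\item The sets $A'$ and $S$ are uniform. For each $a\in B$ we have $a\pm b\in S$ for $\succeq|A'|$ elements $b\in A'$.
\item Let $n_u$ and $s_u$ count the $u$-cells meeting $A'$ and $S$, and put $K_u=s_u/n_u$. Then $n_u\succeq u^{-\sigma}$, $1\preceq K_u\preceq K_\delta$, and $s_u^{-1}\preceq E_u(\mu_{A'})\preceq e_u$.
\item Let $\nu$ be the law of $y/x$, where $x,y$ are independent with law $\mu_B$. If $\sigma\le2/3$, then
\[
\sum_{\tau\ u\text{-cell}}\nu(\tau)^3\preceq u^{5\sigma}e_u^{-2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We refine $A$ once for each $u\in\cS$. For a finite set $P$ let $Q(P)=|P|^4E_u(\mu_P)$ be its number of additive quadruples at scale $u$. Put $M=J^2$. If $P$ is the current set, choose a non-empty $P_u\subset P$ maximising $|P_u|^M/Q(P_u)$. As $1\le Q\lesssim\delta^{-4}$, we have $|P_u|\gtrsim\delta^{4/M}|P|$.

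Let $P'$ consist of those $y\in P_u$ which are the first entry of at least $Q(P_u)/(2|P_u|)$ quadruples. Deleting $P'$ from $P_u$ at least halves $Q$. By maximality $(1-|P'|/|P_u|)^M\le1/2$, so $|P'|\ge|P_u|/(2M)$. Put $e_u=E_u(\mu_{P_u})$ and continue with $P'$. After $J+1$ steps we still have $\succeq|A|$ points.

Choose a uniform subset $A'$ of what remains, with $|A'|\succeq|A|$. Split the $\delta$-cells meeting $A'\pm A'$ into $\preceq1$ uniform sets. One of these, $S$, contains $a\pm b$ for $\succeq|A'|^2$ pairs. Let $B$ consist of those $a$ which occur in at least half of the average number of such pairs. This gives (1). Note that the uniform measures on $B$, $A'$ and $P_u$ are all Frostman down to $\delta$. In particular $n_u\succeq u^{-\sigma}$.

For some $b$, we have $a\pm b\in S$ for $\succeq|A'|$ elements $a\in A'$. These elements meet $\succeq n_u$ cells of length $u$, and one such cell contains $\succeq n_\delta/n_u$ of them. So $s_u\succeq n_u$ and, by uniformity, $s_\delta/s_u\succeq n_\delta/n_u$. The lower bound on $E_u(\mu_{A'})$ is Cauchy--Schwarz. The upper bound holds because $A'\subset P_u$ and $|A'|\succeq|P_u|$. This proves (2).

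For (3), let $g(z)$ be the $\mu_{P_u}*\mu_{P_u}$-measure of the $u$-cell containing $z$ together with its two neighbours. Summing over cells, we have $\sum g\lesssim1$ and $\sum g^2\lesssim e_u$. By construction $\int g(y+b)\,d\mu_{P_u}(b)\ge e_u/2$ for every $y\in B$.

Let $\Lambda$ be a set of $u$-cells, also regarded as a subset of $\R$. Pigeonholing gives a set $Z$ of $u$-cells on which $g\sim g_0$, such that
\[
e_u\nu(\Lambda)\preceq g_0\,(\mu_B\times\mu_{P_u}\times\mu_B)\{(x,b,y):y/x\in\Lambda,\ y+b\in Z\}.
\]
For such a triple, the point $(x,b)$ lies in the $(u,u)$-tube whose parameters are the cells of $y/x$ and $y+b$. There are at most $|\Lambda||Z|$ of these tubes. Restrict $y$ to a sample of $\mu_B$, as in the proof of Lemma \ref{lem.inc}. The slopes arising at each point $(x,b)$ are then thin, because $\sigma\le\kappa$ for $\sigma\le2/3$. At a given point, each tube arises from $O(1)$ cells of $y$. So \eqref{eq.inc} gives, on taking expectations,
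\[
e_u\nu(\Lambda)\preceq g_0\,u^\sigma u^{2\sigma/3}(|\Lambda||Z|)^{2/3}\lesssim e_u^{1/3}u^{5\sigma/3}|\Lambda|^{2/3}.
\]
The last step uses $g_0^3|Z|^2=(g_0|Z|)(g_0^2|Z|)\lesssim e_u$. Apply this to the dyadic level sets of $\nu(\tau)$.
\end{proof}

\section{Proofs of the main results}
All four theorems follow from one energy estimate.

\begin{lemma}\label{lem.key}
Let $A\subset[1,2]$ be a $(\delta,\sigma,\delta^{-\epsilon})$-set, and take $B$ and $K_u$ from Lemma \ref{lem.regular}. Then
\begin{equation}\label{eq.Kbounds}
K_u\preceq\min\{N_\delta(A\pm A)/|A|,\ u^\sigma N_u(A\pm A)\},
\end{equation}
and the following hold.
\begin{enumerate}
\item[(a)] If $\sigma\le1/2$, then $\cE_\delta(\mu_B)\preceq K_\delta^4\delta^{2\sigma-1}$.
\item[(b)] If $\sigma\ge1/2$, then $\cE_\delta(\mu_B)\preceq K_\delta\max\{1,\delta^{(3\sigma-2)/2}\}$.
\item[(c)] If $1/2\le\sigma\le2/3$, then for every $r_0\in\cS$,
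\[
\frac{\cE_\delta(\mu_B)}{K_\delta}\preceq r_0^{\frac{3\sigma-2}2}+\max_{u\in\cS}\ \min\Big\{1,\frac{r_0}u\Big\}^2\min\big\{K_u^{1/2}u^{\frac{5\sigma-3}2},\,K_u^3u^{2\sigma-1}\big\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The bound \eqref{eq.Kbounds} is immediate from Lemma \ref{lem.regular}(2). Write $\mu=\mu_B$, $\lambda=\mu_{A'}$ and $\cE_u=\cE_u(\mu)$. By \eqref{eq.standard},
\begin{equation}\label{eq.ratio}
\sum_{\tau\ u\text{-cell}}\nu(\tau)^2\sim u\cE_u .
\end{equation}

\emph{The majorant.} For $r\in\cS$ let $\gamma_r$ be the normalised indicator function of the $2r$-neighbourhood of $S$. We regard it as a probability measure, and put
\[
F_r(x)=K_r\int\gamma_r(x\pm b)\,d\lambda(b).
\]
By Lemma \ref{lem.regular}(1), $F_r\succeq1/(rn_r)$ within distance $r$ of $B$. By the uniformity of $A'$, every $r$-cell has $\mu$-measure $\preceq1/n_r$. Hence
\begin{equation}\label{eq.major}
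\mu(I)\preceq\int_IF_r\qquad\text{for every $r$-cell }I.
\end{equation}
By the uniformity of $S$, for $u\in\cS$ with $u\ge r$,
\begin{equation}\label{eq.gamma}
\gamma_r(I)\preceq s_u^{-1}\preceq u^\sigma\qquad\text{for every interval $I$ of length }u.
\end{equation}
In particular $\gamma_r$ is Frostman down to $r$.

\emph{Proof of (a).} Here $\kappa=2\sigma$. Let $\Lambda$ be a dyadic level set of $\nu(\tau)$ at scale $\delta$, and apply Lemma \ref{lem.stop} to it. A maximal full $\rho$-cell $\theta$ satisfies
\[
\sum_{\tau\in\Lambda,\ \tau\subset\theta}\nu(\tau)^2\lesssim(\delta/\rho)^{2\sigma}\nu(\theta)^2 .
\]
Fix $\rho$ and round it up to a scale $r\in\cS$. The $r$-cells containing these $\theta$ form a family $\Theta$ which is thin at scale $r$. By \eqref{eq.ratio}, it suffices to prove that $\sum_{\theta\in\Theta}\nu(\theta)^2\preceq K_r^4r^{2\sigma}$.

Let $m_1$ and $m_2$ be the products of $\gamma_r$ and of $\lambda$ with their own reflections in $0$. Let $\ell$ be the left endpoint of $\theta\in\Theta$. Using \eqref{eq.major} in both variables, and then Cauchy--Schwarz,
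\[
\nu(\theta)\preceq\iint_{|\ell x-y|\lesssim r}F_r(x)F_r(y)\,dx\,dy\lesssim K_r^2\prod_{i=1}^2\Big(\sum_Tm_i(T)^2\Big)^{1/2}.
\]
The sums run over the $(r,r)$-tubes of slope $\ell$. For these $\sum_Tm_i(T)\lesssim1$, so
\[
\nu(\theta)^2\preceq K_r^4\prod_{i=1}^2\Big(\sum_Tm_i(T)^3\Big)^{1/2}.
\]
Sum over $\theta\in\Theta$, and apply Cauchy--Schwarz and \eqref{eq.moments}.

\emph{Proof of (b) and (c).} Put $X=\max_{u\in\cS}\cE_u/K_u$, and let $r$ attain the maximum. Write $F=F_r$ and $\gamma=\gamma_r$, and let
\[
H(x)=\iiint\phi_r(xb-cd)\,d\mu(b)\,d\mu(c)\,d\mu(d).
\]
This function is positive, and it varies by a bounded factor on each $r$-cell. Its Fourier transform is supported in $[-2/r,2/r]$. By \eqref{eq.major},
\begin{equation}\label{eq.start}
K_rX=\cE_r\lesssim\int H\,d\mu\preceq\int FH .
\end{equation}
Fix $r_0\in\cS$ and put $v=\max\{r,r_0\}$. Let $F^{\mathrm{lo}}=F*\eta_{r_0}$ if $r<r_0$, and let $F^{\mathrm{lo}}=F$ otherwise. Put $F^{\mathrm{hi}}=F-F^{\mathrm{lo}}$.

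\emph{Low frequencies.} We have $\phi_r(xb-cd)\lesssim\phi_r(x-cd/b)$ and $F^{\mathrm{lo}}*\phi_r\lesssim F*\phi_v$. The ratio $d/b$ has law $\nu$ and is independent of $c$. Let $m$ be the law of $(c,\pm b')$, where $c$ and $b'$ are independent with laws $\mu$ and $\lambda$. Then
\[
\int F^{\mathrm{lo}}H\lesssim K_r\iiint\phi_v(\ell x+y-z)\,dm(x,y)\,d\nu(\ell)\,d\gamma(z).
\]
The kernel $\phi_v$ is bounded by a combination of translates of $v^{-1}1_{[0,v]}$ with summable coefficients. So for some translate $\gamma'$ of $\gamma$, the right side is
\[
\lesssim K_r\sum_qD(q)\,(\nu\times\gamma')(q),
\]
where $q$ runs over the dyadic squares of side $v$.

Follow the chain $q,q^+,q^{++},\dots$ to its first heavy member $q^*$. Then $D(q)\le L^JD(q^*)$. Therefore the last sum is $\preceq$ the maximum, over $u\in\cS$ with $u\ge v$, of the same sum taken over the heavy squares of side $u$. By H\"older's inequality and Lemma \ref{lem.heavy}, that sum is
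\[
\preceq\Big(\sum_\tau\nu(\tau)^{3/2}\sum_I\gamma'(I)^{3/2}\Big)^{2/3}u^{(2\sigma-3)/3}\preceq\Big(\frac{u\cE_u}{s_u}\Big)^{1/3}u^{(2\sigma-3)/3}.
\]
Here we used $\sum\nu(\tau)^{3/2}\le(\sum\nu(\tau)^2)^{1/2}$, together with \eqref{eq.ratio} and \eqref{eq.gamma}. Since $\cE_u/s_u\le X/n_u\preceq Xu^\sigma$, we conclude that
\begin{equation}\label{eq.low}
\int F^{\mathrm{lo}}H\preceq K_rX^{1/3}\max\{1,r_0^{(3\sigma-2)/3}\}.
\end{equation}
If $r_0=\delta$ then $F^{\mathrm{hi}}=0$, and (b) follows from \eqref{eq.start} and \eqref{eq.low}.

\emph{High frequencies.} Now let $\sigma\le2/3$. The frequencies $|\xi|\le2$ contribute $O(K_r)$ to $\int F^{\mathrm{hi}}H$. For $u\in\cS$ with $r\le u<1$, define $f_u$ by $\widehat f_u=1_{\Omega_u}\widehat{F^{\mathrm{hi}}}$. Then
\[
|\widehat f_u|\lesssim t_uK_r|\widehat\gamma\,\widehat\lambda|\,1_{\Omega_u},\qquad t_u=\min\{1,r_0/u\}.
\]
Let $\Pi$ be the law of $cd$, with $c,d$ independent of law $\mu$. The function $\xi\mapsto\int\widehat f_u(b\xi)\,d\mu(b)$ is supported in $|\xi|\le2/u$. By Fourier inversion, Cauchy--Schwarz and \eqref{eq.standard},
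\begin{align*}
\Big|\int f_uH\Big|^2&\lesssim\int_{|\xi|\le2/u}|\widehat\Pi|^2\,d\xi\ \int\Big(\int|\widehat f_u(b\xi)|\,d\mu(b)\Big)^2d\xi\\
&\lesssim\cE_u\iint|\widehat f_u(\xi)\widehat f_u(\ell\xi)|\,d\xi\,d\nu(\ell)\\
&\lesssim t_u^2K_r^2\,K_uX\,V_u,
\end{align*}
where
\[
V_u=\sum_{\tau\ u\text{-cell}}\nu(\tau)\,w_\gamma(\tau)^{1/2}w_\lambda(\tau)^{1/2}.
\]

We estimate $V_u$ in two ways. By Lemmas \ref{lem.overlap} and \ref{lem.regular} and by \eqref{eq.gamma},
\[
\sum w_\gamma\preceq(us_u)^{-2},\qquad\sum w_\lambda^3\preceq u^{2\sigma-3}e_u,\qquad\sum\nu^3\preceq u^{5\sigma}e_u^{-2}.
\]
H\"older's inequality with exponents $2,6,3$ gives
\[
V_u\preceq u^{2\sigma-3/2}s_u^{-1}e_u^{-1/2}\preceq u^{2\sigma-3/2}s_u^{-1/2}\preceq K_u^{-1/2}u^{(5\sigma-3)/2}.
\]
Alternatively, apply the last bound of Lemma \ref{lem.overlap} to both $\gamma$ and $\lambda$. With \eqref{eq.ratio} this gives
\[
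V_u\le\Big(\sum\nu^2\Big)^{1/2}\Big(\sum w_\gamma^2\sum w_\lambda^2\Big)^{1/4}\preceq(K_uX)^{1/2}u^{\sigma-1/2}.
\]
Combining these estimates with \eqref{eq.start} and \eqref{eq.low}, we obtain
\[
X\preceq1+\big(Xr_0^{3\sigma-2}\big)^{1/3}+\max_ut_u\min\Big\{\big(XK_u^{1/2}u^{\frac{5\sigma-3}2}\big)^{1/2},\ \big(X^3K_u^3u^{2\sigma-1}\big)^{1/4}\Big\}.
\]
Solving for $X$, and using $t_u^4\le t_u^2$, proves (c).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.main} and \ref{thm.ring}]
We may assume that $\delta$ is dyadic and that $C\le\delta^{-\epsilon}$. Put $K=N_\delta(A\pm A)/|A|$, so that $K\gtrsim1$ and $K_u\preceq K$. By Cauchy--Schwarz,
\[
\min\{N_\delta(AA),N_\delta(A/A)\}\gtrsim\big(\delta\,\cE_\delta(\mu_B)\big)^{-1}.
\]
Since $\epsilon$ is arbitrary, parts (a) and (b) of Lemma \ref{lem.key} give Theorem \ref{thm.main} for $\sigma\le1/2$ and for $\sigma\ge2/3$.

Let $1/2\le\sigma\le3/5$, and use (c) with $r_0=1$. Bound the inner minimum by the geometric mean with weights $\vartheta=(4\sigma-2)/(1-\sigma)$ and $1-\vartheta$. The powers of $u$ cancel, leaving
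\[
\cE_\delta(\mu_B)\preceq K^{4-5\vartheta/2}=K^{(9-14\sigma)/(1-\sigma)}.
\]
Using only the first entry of the minimum gives instead $\cE_\delta(\mu_B)\preceq K^{3/2}\delta^{(5\sigma-3)/2}$, and so
\begin{equation}\label{eq.second}
N_\delta(AA)\gtrapprox K^{-3/2}\delta^{(1-5\sigma)/2}.
\end{equation}

Let $3/5\le\sigma\le2/3$. As $0\le(5\sigma-3)/2\le2$, part (c) gives
\[
\cE_\delta(\mu_B)\preceq K\big(r_0^{(3\sigma-2)/2}+K^{1/2}r_0^{(5\sigma-3)/2}\big).
\]
Choose $r_0\in\cS$ within a factor $\preceq1$ of $K^{-1/(2\sigma-1)}$. If that number is below $\delta$, use (b) instead. In both cases $\cE_\delta(\mu_B)\preceq K^{\sigma/(4\sigma-2)}$. This completes the proof of Theorem \ref{thm.main}.

If $N_\delta(A\pm A)\le\delta^{-\sigma-c}$, then $K\lesssim\delta^{-c}$. Theorem \ref{thm.ring} now follows from \eqref{eq.second} when $\sigma\le3/5$. When $\sigma\ge3/5$ it follows from Theorem \ref{thm.main}, since then $c=(1-\sigma)/(1+p)$.
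\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.dim} and \ref{thm.opt}]
Take $1/2<\sigma<s$ and $\beta>\alpha$. After passing to a subset and dilating, we may assume that $A\subset[1,2]$ is compact and carries a probability measure $\mu$ with $\mu(B(x,r))\lesssim r^\sigma$. We also have $N_u(A\pm A)\lesssim u^{-\beta}$ for all $u\le1$. Put
\[
t=\min\Big\{1+\sigma-\beta,\ \max\Big\{\frac{8\sigma-1-3\beta}2,\,6\sigma-4\beta\Big\}\Big\}.
\]
By continuity it suffices to show that $\dimh(AA)\ge t$.

Apply Lemma \ref{lem.key} to any $(\delta,\sigma,\delta^{-\epsilon})$-set contained in $A$. By \eqref{eq.Kbounds}, $K_u\preceq u^{\sigma-\beta}$. Part (b) if $\sigma\ge2/3$, and part (c) with $r_0=1$ otherwise, then give
\begin{equation}\label{eq.allscale}
\cE_\delta(\mu_B)\preceq\delta^{t-1}.
\end{equation}

Let $Y\subset A$ be Borel with $\mu(Y)\ge\delta^{\epsilon/2}$. Pigeonhole a family of non-adjacent $\delta$-cells $I$ for which the masses $\mu(Y\cap I)$ agree up to a factor $2$, and have sum $\gtrsim\delta^{\epsilon/2}/\log(1/\delta)$. One point from each $Y\cap I$ forms a $(\delta,\sigma,\delta^{-\epsilon})$-set. Keeping the cells which meet the resulting set $B$, we find $Y'\subset Y$ with $\mu(Y')\succeq1$ on which the normalised restriction of $\mu$ satisfies \eqref{eq.allscale}.

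Remove such sets repeatedly, until the remaining mass is below $\delta^{\epsilon/2}$. Let $\mu'$ be the restriction of $\mu$ to their union. For measures $\omega$ on $[1,2]$, \eqref{eq.standard} shows that $\cE_\delta(\omega)^{1/4}$ is comparable to the $L^4([-1/\delta,1/\delta])$ norm of $\xi\mapsto\int x^{i\xi}\,d\omega(x)$. The triangle inequality therefore gives $\cE_\delta(\mu')\preceq\delta^{t-1}$.

Let $0<t'<t$, and let $Z$ be a union of at most $\delta^{-t'}$ cells of length $\delta$. By Cauchy--Schwarz,
\[
(\mu'\times\mu')\{xy\in Z\}\preceq\delta^{(t-t')/2}.
\]
If $\epsilon$ is small in terms of $t-t'$, it follows that $(\mu\times\mu)\{xy\in Z\}\lesssim\delta^{\epsilon/2}$. This is summable over dyadic $\delta$. So $AA$ has no cover by sufficiently short dyadic intervals with $\sum|I|^{t'}\le1$, and $\dimh(AA)\ge t'$. The same argument applies to $x/y$. This proves Theorem \ref{thm.dim}.

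For Theorem \ref{thm.opt}, put $c=\min\{(1-s)/2,(3s-1)/5\}$. If $\alpha<s+c$, then both $1+s-\alpha$ and $(8s-1-3\alpha)/2$ exceed $s+c$, and Theorem \ref{thm.dim} applies. Optimality follows from Proposition \ref{prop.example} with $\alpha=(1+s)/2$.
\end{proof}

\section{Examples}
Let $N=\lfloor\delta^{-\sigma}\rfloor$ and $A=\{1+j/N:0\le j<N\}$. This is a $(\delta,\sigma,O(1))$-set with $N_\delta(A\pm A)\sim|A|$. Both $AA$ and $A/A$ have covering number $\lesssim\min\{N^2,\delta^{-1}\}$. Hence the power of $\delta$ in Theorem \ref{thm.main} is optimal for every $\sigma$.

For the dimension results we intersect an additively structured set with a multiplicatively structured one, as in \cite[Section 4]{MO}.

\begin{prop}\label{prop.example}
Let $0<s<1$, $s\le\alpha\le1$ and $\epsilon>0$. There is a compact set $A\subset(0,\infty)$ with $\dimh A=s$ such that
\[
\ubox(A\pm A)\le\alpha+\epsilon,\qquad\max\{\ubox(AA),\ubox(A/A)\}\le1+s-\alpha+\epsilon .
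\]
\end{prop}
\begin{proof}
Consider the numbers in $[0,1]$ whose digits in base $M$ lie in $\{0,\dots,N-1\}$. They form an Ahlfors regular set of dimension $\log N/\log M$. Its sumset and difference set have upper box dimension at most $\log(2N)/\log M$.

Taking $M$ large, choose two such sets $U$ and $V$, of dimensions at least $\alpha$ and $1+s-\alpha$ respectively. We may arrange that $d=\dimh U+\dimh V>1+s$, and that
\[
\ubox(U\pm U)\le\alpha+\epsilon,\qquad\ubox(V\pm V)\le1+s-\alpha+\epsilon .
\]
The set $U\times\exp V$ has positive and finite $d$-dimensional Hausdorff measure. By Marstrand's slicing theorem \cite[Chapter 10]{Mat}, some line $y=ax+b$ with $a\ne0$ meets it in a set of dimension $d-1>s$. Let $A$ be a compact subset of $(aU+b)\cap\exp V$ of dimension $s$. Then $A\pm A$ lies in an affine image of $U\pm U$, while $AA\subset\exp(V+V)$ and $A/A\subset\exp(V-V)$.
\end{proof}

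\end{document}
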